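# Wide partitions are fractionally Latin, and Latin when their part sizes are few or far apart

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wide partition conjecture for free matroids asserts that every wide partition is Latin. It was known for partitions with at most three distinct part sizes. We prove its fractional relaxation for all wide partitions. We then prove the conjecture itself for four distinct part sizes, and for any number $k$ of distinct part sizes when the gaps between them are at least $(k+1)^{10}$. We also show that every wide partition is Latin up to an additive logarithmic error in each row.

## 1. Introduction

Throughout, $\lambda$ is a partition of $N$ with $\ell$ parts, largest part $n$ and conjugate $\lambda'$. Its distinct part sizes are $a_1<\dots<a_k=n$, and $a_z$ has multiplicity $e_z$. Its *gaps* are $b_x=a_x-a_{x-1}$ for $1\le x\le k$, where $a_0=0$. We write $[m]=\{1,\dots,m\}$ and $t^+=\max(t,0)$.

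The partition $\lambda$ is *wide* if every partition formed from a submultiset of its parts dominates its own conjugate. It is *Latin* if its Young diagram can be filled so that row $i$ contains $1,\dots,\lambda_i$ and no column contains a repeated symbol. Latin partitions are wide. The converse is the *wide partition conjecture for free matroids* of Chow and Taylor [CFGV].

### Previous results

- Chow, Fan, Goemans and Vondrák [CFGV] proved the conjecture for $k\le2$ and for self-conjugate partitions with $k\le3$. They also treated some cases with $k\in\{3,4\}$ in which certain multiplicities equal one.
- Allsop, Kotlar and Wanless [AKW] proved it for $k=3$. To our knowledge this is the best previous result in terms of $k$.
- Daugherty et al. [D+] proved it when $a_1\ge\ell$, when the gcd of the parts is at least every multiplicity, and for certain partitions with one repeated part.
- For general wide $\lambda$, Aharoni, Berger, Guo and Kotlar [ABGK] proved a weak dual form: at least $N$ pairs are needed to cover all admissible (row, column, symbol) triples.

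### New results

A *fractional Latin filling* of $\lambda$ is a sequence of doubly stochastic matrices $X_i$ of order $\lambda_i$, padded with zeros to order $n$, such that $\sum_iX_i(j,s)\le1$ for all $j,s$. Here $X_i(j,s)$ is the amount of symbol $s$ in cell $(i,j)$. Latin fillings are exactly the integral fractional Latin fillings.

**Theorem 1.** *A partition is wide if and only if it has a fractional Latin filling.*

By weak linear programming duality, this implies the covering theorem of [ABGK]. Our exact results are as follows.

**Theorem 2.** *A wide partition with $k$ distinct part sizes is Latin in each of these cases:*

*(a) $k\le4$;*

*(b) $k\le5$ and the partition is self-conjugate;*

*(c) $k$ is arbitrary and every gap is at least $(k+1)^{10}$.*

Part (c) puts no further condition on the multiplicities and needs no slack in the dominance inequalities. For each fixed $k$, it covers all but an $O_k(1/m)$ fraction of the wide partitions with $k$ part sizes and largest part at most $m$. Indeed, there are $\Omega_k(m^{2k})$ of these, because $a_1\ge\ell$ implies wideness, and only $O_k(m^{2k-1})$ of them have a small gap.

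Let $\lambda^{(t)}$ be obtained by replacing each cell of $\lambda$ by a $t\times t$ square.

**Corollary 3.** *For every $t\ge(k+1)^{10}$, the partition $\lambda$ is wide if and only if $\lambda^{(t)}$ is Latin.*

The next result applies to every wide partition.

**Theorem 4.** *Let $\lambda$ be wide and $h=\lfloor70\log_2(2N)\rfloor$. Give each cell of row $i$ a list of at least $\lambda_i+h$ symbols. Then the diagram can be filled from the lists with no repetition in any row or column. In particular, $\lambda$ has a partial Latin filling, with the entries of row $i$ in $[\lambda_i]$, that leaves at most $h$ cells empty in each row and $O(\sqrt N\log N)$ cells empty in total.*

Section 7 proves fractional forms of the wide partition conjecture for arbitrary matroids and of the Latin Tableau Conjecture. We do not prove the integral conjecture in full. Theorem 2(a,b) uses a published computer-assisted theorem [BHIKS], stated in Section 4. Nothing else depends on computation.

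## 2. Arrays with three prescribed marginals

A nonnegative matrix is *TP* if all its $2\times2$ minors are nonnegative, and *RR* if they are all nonpositive. (These properties are usually called TP$_2$ and RR$_2$; see [Ka].) Both are preserved by transposition, by limits, and by positive scaling of rows and columns. We also use two closure properties.

- By the Cauchy–Binet formula, the matrix product of two TP matrices is TP. The product of a TP and an RR matrix, in either order, is RR.
- For positive matrices, an entrywise quotient TP/RR is TP, and an entrywise quotient RR/TP is RR.

Put $A[p,q]=\sum_{x\le p,\,y\le q}A(x,y)$. Write $A'\preceq A$ if the two matrices have the same row and column sums and $A'[p,q]\le A[p,q]$ for all $p,q$.

Let $R_{pq}$ be the matrix with $+1$ at $(p,q)$ and $(p+1,q+1)$, with $-1$ at $(p,q+1)$ and $(p+1,q)$, and with zeros elsewhere. If $A'\preceq A$, then comparing partial sums gives
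$$A-A'=\sum_{p,q}d_{pq}R_{pq},\qquad d_{pq}=A[p,q]-A'[p,q]\ge0.\tag{1}$$

The *marginals* of an array $\rho(x,y,z)$ are the matrices $\sum_z\rho$, $\sum_y\rho$ and $\sum_x\rho$, in this order.

**Theorem 5.** *Let $A(x,y)$ be RR, and let $B(x,z)$ and $C(y,z)$ be TP. Suppose that some nonnegative array $\sigma$ has marginals $(A',B,C)$ with $A'\preceq A$. Then some nonnegative array $\rho$ has marginals $(A,B,C)$. Moreover, $\rho$ can be chosen so that all the matrices $\rho(x,\cdot,\cdot)$ and $\rho(\cdot,y,\cdot)$ are TP.*

**Proof.** First assume that $A,B,C,\sigma$ are positive. We use iterative proportional fitting [DS, Cs]. The point is that it preserves the signs of the $2\times2$ minors.

Consider arrays
$$\rho(x,y,z)=\alpha(x,y)\beta(x,z)\gamma(y,z).$$
Start with all-ones matrices and perform the following three updates cyclically:
$$\alpha\leftarrow A/(\beta\gamma^{T}),\qquad \beta\leftarrow B/(\alpha\gamma),\qquad \gamma\leftarrow C/(\alpha^{T}\beta).$$
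Products here are matrix products and quotients are entrywise. Each update makes one marginal of $\rho$ correct. By the closure properties, $\alpha$ is always RR and $\beta,\gamma$ are always TP.

Define
$$\Phi=\sum_{x,y,z}\rho-\sum_{x,y}A\log\alpha-\sum_{x,z}B\log\beta-\sum_{y,z}C\log\gamma.$$
Since $\alpha$ is RR, we have $\sum_{x,y}R_{pq}\log\alpha\le0$ for all $p,q$. By (1), $\sum A\log\alpha\le\sum A'\log\alpha$. Therefore
$$\Phi\ge\sum_{x,y,z}(\rho-\sigma\log\rho)\ge\sum_{x,y,z}(\sigma-\sigma\log\sigma),$$
so $\Phi$ is bounded below throughout the iteration.

Let $\hat A$ be the first marginal of $\rho$ just before an update of $\alpha$. The update decreases $\Phi$ by
$$\sum_{x,y}\bigl(\hat A-A+A\log(A/\hat A)\bigr).$$
Each summand is nonnegative, and it tends to zero only if $\hat A(x,y)\to A(x,y)$. The update changes $\rho$ by $\sum|\hat A-A|$ in the $\ell^1$ norm. The other two updates behave in the same way.

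The decrements of $\Phi$ tend to zero, so the differences between consecutive arrays tend to zero. The arrays are bounded, and each marginal is correct once in every three steps. Hence any limit point has marginals $(A,B,C)$. The matrices $\rho(x,\cdot,\cdot)$ and $\rho(\cdot,y,\cdot)$ are rescalings of $\gamma$ and $\beta$, so they are TP, and they remain TP in the limit.

For the general case we may assume $\sigma\ne0$. For $0<\varepsilon<1$, let $G$ be the row-stochastic matrix whose row $i$ is proportional to $(\varepsilon^{(i-j)^2})_j$. We use one such matrix, of the appropriate order, for each coordinate. It is positive and TP, and it tends to the identity as $\varepsilon\to0$.

Replace each of the matrices $M=A,A',B,C$ by $G^TMG$, and replace $\sigma$ by
$$\sum_{x',y',z'}\sigma(x',y',z')G(x',x)G(y',y)G(z',z).$$
The new data are positive, and they satisfy the marginal, TP and RR hypotheses.

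To check that $A'\preceq A$ is preserved, sum the TP inequalities for rows $p,p+1$ of $G$ over columns $j\le s<j'$. This gives $\sum_{j\le s}G(p,j)\ge\sum_{j\le s}G(p+1,j)$. Hence $(G^TR_{pq}G)[s,t]\ge0$ for all $s,t$, and (1) gives the claim. Now apply the positive case and take a limit point as $\varepsilon\to0$. ∎

To construct $\sigma$ we use the Fréchet–Hoeffding coupling. Let $r,c$ be nonnegative vectors with the same total $m$. Cut $[0,m]$ into intervals of lengths $r_1,r_2,\dots$ from the left, and into intervals of lengths $c_1,c_2,\dots$ from the right. The lengths of the pairwise intersections form the *antitone matrix* $F$ with row sums $r$ and column sums $c$. It satisfies
$$F[p,q]=\Bigl(\sum_{x\le p}r_x+\sum_{y\le q}c_y-m\Bigr)^+.\tag{2}$$
It is integral if $r,c$ are. By inclusion–exclusion, $F\preceq F'$ for every nonnegative $F'$ with the same row and column sums.

## 3. Tables and the proof of Theorem 1

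Put $K=k+1$. For $x\in[k]$ and $z\in[K]$, define
$$w(x,z)=\begin{cases}0,&z<x,\\ e_z,&x\le z\le k,\\ n-(e_x+\dots+e_k),&z=K.\end{cases}$$
A *table* for $\lambda$ is a nonnegative real array $\rho$ on $[k]\times[k]\times[K]$ with marginals
$$A(x,y)=b_xb_y,\qquad B(x,z)=b_xw(x,z),\qquad C(y,z)=b_yw(y,z).\tag{3}$$

Call $\{a_{x-1}+1,\dots,a_x\}$ *block $x$*, and call $\rho(\cdot,\cdot,z)$ *layer $z$*. For $z\le k$, the entry $\rho(x,y,z)$ represents the number of symbols from block $y$ placed in columns of block $x$ and rows of length $a_z$. Layer $K$ records the unused (column, symbol) pairs.

Integral tables are the *allocations* of [AKW], with slack variables added. Part (ii) of the next lemma is due to [AKW] and rests on Hilton's amalgamation method [Hi]. We include a short proof.

**Lemma 6.** *(i) If $\lambda$ has a table, then it has a fractional Latin filling. (ii) If $\lambda$ has an integral table, then it is Latin.*

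**Proof.** (i) For a row $i$ of length $a_z$, a column $j$ in block $x$ and a symbol $s$ in block $y$, put
$$X_i(j,s)=\frac{\rho(x,y,z)}{e_zb_xb_y}.\tag{4}$$
The marginals $B$ and $C$ show that $X_i$ is supported on $[a_z]^2$ and is doubly stochastic there. The marginal $A$ gives $\sum_iX_i(j,s)=1-\rho(x,y,K)/(b_xb_y)\le1$.

(ii) Regard the first $k$ layers as a multiset of triples (group of columns, group of symbols, group of rows). Consider two groups of different kinds, of sizes $s$ and $t$.

- A column group and a symbol group lie together in at most $st$ triples.
- A group of rows of length $a$ and a column or symbol group lie together in exactly $st$ triples if the latter is contained in $[a]$, and in none otherwise.

We split the groups into singletons, one group at a time, preserving these properties. The triples containing a given group of size $s$ form a bipartite multigraph on the groups of the other two kinds. A group of size $t$ has degree at most $st$ in this graph, so we may split its vertex into $t$ vertices of degree at most $s$. By König's theorem, the resulting graph has a proper edge colouring with $s$ colours. Assign one colour class to each member of the given group. Each class meets a group of size $t$ at most $t$ times, and exactly $t$ times if its degree was $st$. So the properties persist. When all groups are singletons, the triples form a Latin filling. ∎

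**Proposition 7.** *Every wide partition has a table in which all the matrices $\rho(x,\cdot,\cdot)$ and $\rho(\cdot,y,\cdot)$ are TP.*

**Proof.** Wideness gives $\ell\le n$, so $w\ge0$. The matrix $A$ has rank one, so it is RR.

Let $x<x'$ and $z<z'$. If $w(x',z)\ne0$, then $w(x,z)=w(x',z)$ and $w(x',z')\ge w(x,z')$. Hence $w$ is TP, and so are $B$ and $C$.

Let each layer of $\sigma$ be the antitone matrix with the row and column sums prescribed by $B$ and $C$. The first marginal $A'$ of $\sigma$ has the same row and column sums as $A$, because $\sum_zw(x,z)=n$. By Theorem 5, it remains to prove $A'[p,q]\le PQ$, where $P=a_p$ and $Q=a_q$.

Let $L(t)=\sum_i\min(\lambda_i,t)$. For every $a\ge0$,
$$\bigl(\min(a,P)+\min(a,Q)-a\bigr)^+=\min(a,P)+\min(a,Q)-\min(a,P+Q).$$
So by (2), the first $k$ layers contribute $L(P)+L(Q)-L(P+Q)$ to $A'[p,q]$. Layer $K$ contributes
$$\bigl(nP-L(P)+nQ-L(Q)-n^2+N\bigr)^+.$$

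Suppose first that layer $K$ contributes zero. Let $\mu$ consist of the parts of $\lambda$ that are at most $P+Q$. Longer parts contribute nothing, and $\mu$ dominates $\mu'$. Hence
$$A'[p,q]=\sum_{j\le P}\mu'_j+\sum_{j\le Q}\mu'_j-|\mu|\le\sum_{i\le P}\mu_i+\sum_{j\le Q}\mu'_j-|\mu|\le PQ.$$
The last step holds because the first $P$ rows and the first $Q$ columns of $\mu$ share at most $PQ$ cells.

If layer $K$ contributes a positive amount, then
$$A'[p,q]=PQ-(n-P)(n-Q)+N-L(P+Q).$$
This is at most $PQ$, since $N-L(P+Q)\le n(n-P-Q)^+\le(n-P)(n-Q)$. ∎

**Proof of Theorem 1.** A wide partition has a fractional Latin filling by Proposition 7 and Lemma 6(i).

The converse is Reiner's argument from [CFGV]. Restrict a fractional Latin filling to a set of rows forming a partition $\mu$. The symbols $1,\dots,q$ have total mass $\mu'_1+\dots+\mu'_q$, and column $j$ carries at most $\min(q,\mu'_j)$ of it. Since $\sum_j\min(q,\mu'_j)=\mu_1+\dots+\mu_q$, the partition $\mu$ dominates $\mu'$. ∎

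## 4. Few part sizes: proof of Theorem 2(a,b)

We use the following theorem of Bruns, Hemmecke, Ichim, Köppe and Söger [BHIKS].

> The monoid of marginals of nonnegative integral $5\times5\times3$ arrays is normal. That is, if three matrices are the marginals of a nonnegative real $5\times5\times3$ array and also of an integral one, then they are the marginals of a nonnegative integral one.

The second hypothesis holds whenever the marginals are integral. To see this, let $u_1,u_2,\dots$ be the unit vectors. Add real multiples of $(u_x-u_1)\otimes(u_y-u_1)\otimes(u_z-u_1)$ to the real array so that all entries with $x,y,z\ge2$ vanish. The marginals are unchanged. The remaining entries are then integers, by induction on the number of their indices equal to $1$.

Smaller arrays can be padded with zeros. So for $k\le5$ it suffices to find a table with at most three nonintegral layers. The array formed by those layers has integral marginals, so it can be replaced by a nonnegative integral array, and Lemma 6(ii) applies.

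The case $k=1$ is immediate, so let $k\ge2$. Call a table *symmetric* if $\rho(x,y,z)=\rho(y,x,z)$. Averaging a table with its transpose shows that symmetric tables exist, and they form a compact set. Choose one that minimizes $\rho(1,1,2)$. (The same entry is minimized in [AKW].)

Layer 1 has the single nonzero entry $e_1b_1$. Layer 2 is supported on $\{1,2\}^2$ and has integral row and column sums. Suppose it is not integral. Then all four of its entries are nonintegral, and hence positive. Since $\rho(1,2,1)=0$ and $\sum_z\rho(1,2,z)$ is an integer, some $z\ge3$ has
$$\rho(1,2,z)=\rho(2,1,z)>0.$$
Subtract $\varepsilon R_{11}$ from layer 2 and add it to layer $z$. For small $\varepsilon>0$ this gives a symmetric table with smaller $\rho(1,1,2)$, a contradiction.

Thus layers 1 and 2 are integral. If $k\le4$, at most three layers remain. This proves (a).

For (b), it suffices to show that layer $K$ is also integral when $\lambda=\lambda'$. Let $U=\sum_iX_i$, with $X_i$ as in (4). The entries of $U$ lie in $[0,1]$, its row $j$ sums to $\lambda'_j=\lambda_j$, and its column $s$ sums to $\lambda'_s$. Its first $q$ columns therefore have total
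$$\sum_{s\le q}\lambda'_s=\sum_j\min(q,\lambda_j).$$
Row $j$ contributes at most $\min(q,\lambda_j)$ to this total, so it contributes exactly that amount, for every $q$. Hence $U$ is a 0–1 matrix. For $j$ in block $x$ and $s$ in block $y$, it follows that $\rho(x,y,K)=b_xb_y(1-U(j,s))$ is an integer. ∎

## 5. Large gaps: proof of Theorem 2(c)

We will round a table so that the only error is a nonnegative combination of the $R_{pq}$ in the first marginal. Each $R_{pq}$ is then repaired along an alternating path of large entries. The next two lemmas obtain these paths from total positivity.

We view a square matrix $M$ as a digraph in which the arc $y\to y'$ has weight $M(y,y')$. Loops are allowed.

**Lemma 8.** *Let $M$ be a TP matrix indexed by $\{0,\dots,K\}^2$ such that*

- *row $0$ and column $K$ vanish;*
- *row $K$ and column $0$ have the same sum $I\ge1$;*
- *for $0<y<K$, row $y$ and column $y$ have the same sum $b_y\ge K$.*

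*Let $1\le q\le K-2$, and suppose that*
$$\sum_{y>q}M(q+1,y)\ge\frac{b_{q+1}}{2K}\qquad\text{or}\qquad\sum_{y\le q}M(y,q)\ge\frac{b_q}{2K}.\tag{5}$$
*Then there is a directed walk from $q+1$ to $q$ whose arcs all have weight at least $1/(4K^4)$.*

**Proof.** Replacing $M(y,y')$ by $M(K-y',K-y)$ and $q$ by $K-1-q$ interchanges the two alternatives in (5) and preserves the conclusion. So assume the first alternative. Note that $M$ is a flow of value $I$ from $K$ to $0$.

*Step 1: every vertex is reachable from $K$ by arcs of weight at least $K^{-2}$.*

Let $S$ be the reachable set, and suppose its complement is nonempty. At most $K^2$ arcs leave $S$, so their total weight is less than $1$. Since $I\ge1$, this forces $0\in S$. By flow conservation, the total weight entering $S$ is then also less than $1$.

Let $y$ be the least vertex outside $S$. Since $b_y\ge K$, some $y'$ has $M(y,y')\ge1$. Then $y'\notin S$, so $y'\ge y$. A walk from $K$ to $0$ with weights at least $K^{-2}$ stays in $S$, so it contains an arc $s\to t$ with $s>y>t$. By TP,
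$$M(y,t)M(s,y')\ge M(y,y')M(s,t)\ge K^{-2}.$$
But $M(y,t)<1$ and $M(s,y')<K^{-2}$, a contradiction.

*Step 2: from $q+1$ we can reach a heavy loop.*

Call an arc $u\to v$ *rising* if $q<u\le v<K$ and $M(u,v)\ge b_u/(2K^2)$. By (5), some rising arc, possibly a loop, starts at $q+1$. Let $v$ be the largest endpoint of a nonempty walk of rising arcs from $q+1$, and let $u\to v$ be the last arc of that walk.

By maximality, $M(v,y)<b_v/(2K^2)$ for all $y>v$. Hence $\sum_{t\le v}M(v,t)\ge b_v/2$. Summing $M(u,t)M(v,v)\ge M(u,v)M(v,t)$ over $t\le v$ gives
$$b_uM(v,v)\ge\frac{b_u}{2K^2}\cdot\frac{b_v}{2}.$$
Thus $M(v,v)\ge b_v/(4K^2)$.

*Step 3: from $v$ we can reach $q$.*

By Step 1, there is a walk from $K$ to $q$ with weights at least $K^{-2}$. It contains an arc $s\to t$ with $s\ge v>t$. By TP and $M(s,v)\le b_v$,
$$M(v,t)\,b_v\ge M(v,t)M(s,v)\ge M(v,v)M(s,t)\ge\frac{b_v}{4K^4}.$$
Follow the rising arcs from $q+1$ to $v$, then the arc $v\to t$, and then the rest of the walk from $t$ to $q$. ∎

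**Lemma 9.** *Let $\rho$ be a table as in Proposition 7, and suppose every gap is at least $b$, where $b\ge K$. For all $1\le p,q<k$ there is an integral array $V_{pq}$ with marginals $(R_{pq},0,0)$ and all entries at least $-1$, which is negative only where $\rho\ge b/(4K^5)$.*

**Proof.** By (3), there are $z_1,z_2$ with
$$\rho(p,q+1,z_1)\ge b_pb_{q+1}/K,\qquad \rho(p+1,q,z_2)\ge b_{p+1}b_q/K.$$
Exchanging the first two coordinates of $\rho$, together with $p$ and $q$, exchanges $z_1$ and $z_2$. So we may assume $z_1\ge z_2$.

For $y\in[k]$ and $p\le z\le K$, put
$$f(y,z)=\rho(p,y,z)/b_p,\qquad g(y,z)=\rho(p+1,y,z)/b_{p+1}.$$
Add rows $y=0$ and $y=K$ to both matrices. All new entries are zero, except that $f(K,K)=g(0,p)=e_p$. These entries lie in the bottom right and top left corners respectively, so $f$ and $g$ remain TP.

By (3), row $y\in[k]$ of each matrix sums to $b_y$. The two matrices also have the same positive column sums $c_z$, namely $c_z=e_z$ for $z\le k$ and $c_K=w(p,K)+e_p=w(p+1,K)$. By the choice of $z_1,z_2$,
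$$f(q+1,z_1)\ge b_{q+1}/K,\qquad g(q,z_2)\ge b_q/K.\tag{6}$$

Form a bipartite digraph on the row indices $y$ and the column indices $z$. Give $y\to z$ weight $f(y,z)$, and give $z\to y$ weight $g(y,z)$. We claim that there is a path from the row index $q+1$ to the row index $q$ with all weights at least $1/(4K^5)$.

*Case 1: $\sum_{y\le q}g(y,z_1)\ge c_{z_1}/2$ and $\sum_{y>q}f(y,z_2)\ge c_{z_2}/2$.*

Since $z_2\le z_1$, the TP property gives
$$f(q+1,z_2)f(y,z_1)\ge f(q+1,z_1)f(y,z_2)\quad(y>q),$$
$$g(q,z_1)g(y,z_2)\ge g(q,z_2)g(y,z_1)\quad(y\le q).$$
Summing over $y$ and using (6), we get
$$f(q+1,z_2)\ge\frac{b}{2K}\cdot\frac{c_{z_2}}{c_{z_1}},\qquad g(q,z_1)\ge\frac{b}{2K}\cdot\frac{c_{z_1}}{c_{z_2}}.$$
One of the two ratios of column sums is at least $1$. So one of the paths $q+1\to z_2\to q$ and $q+1\to z_1\to q$ has both weights at least $b/(2K)\ge1/2$.

*Case 2: one of the two inequalities defining Case 1 fails.*

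Define
$$M(y,y')=\sum_z\frac{f(y,z)g(y',z)}{c_z}.$$
This matrix is TP. Its row sums are those of $f$, and its column sums are the row sums of $g$. So it satisfies the three conditions of Lemma 8 with $I=e_p$.

If the first inequality of Case 1 fails, then $\sum_{y>q}M(q+1,y)\ge f(q+1,z_1)/2$. If the second fails, then $\sum_{y\le q}M(y,q)\ge g(q,z_2)/2$. In either case (6) gives (5).

Lemma 8 now gives a walk from $q+1$ to $q$ with weights at least $1/(4K^4)$. For each of its arcs $y\to y'$, some $z$ satisfies $f(y,z)g(y',z)/c_z\ge1/(4K^5)$. Both factors in the numerator are at most $c_z$, so both are at least $1/(4K^5)$. We obtain a walk in the bipartite digraph, and hence a path. This proves the claim.

The path avoids the row indices $0$ and $K$, since the first has no outgoing weight and the second has no incoming weight. Define $V_{pq}$ as the sum of the following changes:

- for each arc $y\to z$ of the path, move one unit from $(p,y,z)$ to $(p+1,y,z)$;
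- for each arc $z\to y$ of the path, move one unit from $(p+1,y,z)$ to $(p,y,z)$.

Each move preserves the third marginal. The changes to the other two marginals cancel at every internal vertex of the path, and the two endpoints contribute exactly $R_{pq}$ to the first marginal. Each position loses at most one unit, and only if its $\rho$-value is at least $b/(4K^5)$. ∎

**Proof of Theorem 2(c).** Take $\rho$ from Proposition 7. Each layer of $\rho-\lfloor\rho\rfloor$ has integral row and column sums. Replace that layer by the antitone matrix with the same sums, and add back $\lfloor\rho\rfloor$. This gives an integral array $\sigma\ge\lfloor\rho\rfloor$ with marginals $(A',B,C)$, where $A'\preceq A$.

The coefficients $d_{pq}$ in (1) are nonnegative integers. They satisfy $d_{pq}\le Kpq$, because $\rho-\sigma<1$ entrywise. Hence
$$D:=\sum_{1\le p,q<k}d_{pq}\le K\binom k2^2\le K^5/4.$$

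Apply Lemma 9 with $b=K^{10}$, and consider the integral array
$$\sigma+\sum_{p,q}d_{pq}V_{pq}.$$
Its marginals are $(A,B,C)$. An entry of $\sigma$ decreases by at most $D$, and it decreases only where $\rho\ge K^5/4\ge D$. At such a position $\sigma\ge\lfloor\rho\rfloor\ge D$. The array is therefore an integral table, and $\lambda$ is Latin by Lemma 6(ii). ∎

**Proof of Corollary 3.** An array $\rho$ is a table for $\lambda$ if and only if $t^2\rho$ is a table for $\lambda^{(t)}$. By Section 3, a partition has a table exactly when it is wide. So $\lambda$ is wide if and only if $\lambda^{(t)}$ is. The partition $\lambda^{(t)}$ has $k$ part sizes and all gaps at least $t$, so by Theorem 2(c) it is wide if and only if it is Latin. ∎

## 6. Proof of Theorem 4

We use Galvin's theorem [Ga] in the following form, as in [CFGV, Section 5].

> Orient the line graph of a bipartite graph so that every clique is acyclic. If every vertex has a list of more colours than its outdegree, then there is a proper colouring from the lists.

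Take a fractional Latin filling from Theorem 1. Regard the numbers $X_i(j,s)$, for $j,s\le\lambda_i$, as variables in $[0,1]$. There are at most $N^2$ of them. A *line* is a row or column of the diagram. A *prefix sum* is the sum of the variables of one line whose symbol is at most a given value. We round the variables by the partial rounding method of discrepancy theory (compare [BF, Bo]).

Suppose that $m>0$ variables are nonintegral, and freeze the others. In each line, sort the nonintegral variables by symbol and cut them into consecutive groups of eight, leaving at most seven over. Require every full group to keep its sum, and require the variables of every cell to sum to $1$.

Each variable lies in two lines, so there are at most $m/4$ group equations. A cell containing a nonintegral variable contains at least two, so there are at most $m/2$ nontrivial cell equations. Move to a vertex of the resulting nonempty polytope in $[0,1]^m$. At most $3m/4$ variables remain nonintegral, and every prefix sum changes by at most $7$.

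After at most $1+2\log_{4/3}N\le1+5\log_2N$ rounds, all variables are integral. Each cell in row $i$ now has one label from $[\lambda_i]$. Let $\Delta$ be seven times the number of rounds, so that $2\Delta\le h$. Since every prefix sum has changed by at most $\Delta$:

- row $i$ has at most $\lambda_i-s+1+\Delta$ labels that are at least $s$, for each $s\le\lambda_i$;
- each column has at most $s+\Delta$ labels that are at most $s$.

Order all cells by label, breaking ties arbitrarily. Orient pairs in the same row towards the later cell, and pairs in the same column towards the earlier cell. Every clique lies in a line, so it is acyclic. A cell in row $i$ with label $s$ has outdegree at most
$$(\lambda_i-s+\Delta)+(s+\Delta-1)<\lambda_i+h.$$
Galvin's theorem gives the first assertion.

For the second, use the lists $[\lambda_i+h]$ and erase the entries of row $i$ that exceed $\lambda_i$. At most $h$ entries are erased in each row. In a wide partition the $i$th shortest row has length at least $i$, so $\ell\le\sqrt{2N}$. This gives the bound on the total. ∎

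## 7. Two further fractional results

### Arbitrary matroids

The full wide partition conjecture [CFGV] contains Rota's basis conjecture. It asserts that if $\lambda$ is wide and $I_1,\dots,I_\ell$ are independent sets of a matroid with $|I_i|=\lambda_i$, then each $I_i$ can be arranged in row $i$ so that all columns are independent. We show that this can be achieved on average.

**Proposition 10.** *Under these hypotheses, for a finite matroid, there is a probability distribution on the arrangements such that the expected multiplicity vector of every column lies in the independent set polytope.*

**Proof.** The polytope is closed downwards in the nonnegative orthant. By the separation theorem, it suffices to take nonnegative weights $u_j$ on the ground set, one for each column $j$, and find an arrangement of total weight at most $\sum_j\max_Iu_j(I)$, where $I$ ranges over independent sets.

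Let $u_j^*(1)\ge u_j^*(2)\ge\cdots$ be the weights of a greedy basis for $u_j$. Elements of weight greater than $u_j^*(s)$ are spanned by the first $s-1$ elements of this basis. So $I_i$ has at least $\lambda_i-s+1$ elements of $u_j$-weight at most $u_j^*(s)$.

Take a fractional Latin filling. By the Birkhoff–von Neumann theorem, some permutation $\pi_i$ of $[\lambda_i]$ satisfies
$$\sum_ju_j^*(\pi_i(j))\le\sum_{j,s}X_i(j,s)u_j^*(s).$$
Fill row $i$ in decreasing order of $\pi_i(j)$. By the count above, cell $(i,j)$ can always receive an unused element of weight at most $u_j^*(\pi_i(j))$. Since $\sum_iX_i(j,s)\le1$, the total weight is at most $\sum_{j,s}u_j^*(s)=\sum_j\max_Iu_j(I)$. ∎

### Arbitrary shapes

Now let $\lambda$ and $\mu$ be any partitions of $N$. Let $\kappa(p,q)$ be the number of cells $(i,j)$ of $\lambda$ with $i>p$ and $j>q$. The Latin Tableau Conjecture [CFGV, CT] can be stated using the corner constraints of Chow and Tiefenbruck [CT]. It says that $\lambda$ has a filling with $\mu_z$ copies of each symbol $z$, and no repetition in a line, whenever
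$$\mu_1+\dots+\mu_r\le r(p+q)+\kappa(p,q)\qquad\text{for all }p,q,r\ge0.\tag{7}$$

**Proposition 11.** *If (7) holds, then the 0–1 matrix of the diagram of $\lambda$ is a sum of nonnegative matrices, one for each $z$, such that the $z$th has total $\mu_z$ and all row and column sums at most $1$.*

**Proof.** Pad $\mu$ with zeros to a length $m\ge\max(\ell,n)$, and order the indices $z$ by increasing $\mu_z$. By (7), $\mu_z\le\min(\ell,n)$.

Let $A$ be the matrix of the diagram, bordered by
$$A(0,0)=0,\qquad A(x,0)=m-\lambda_x,\qquad A(0,y)=m-\lambda'_y.$$
Put $B(0,z)=n-\mu_z$ and $C(0,z)=\ell-\mu_z$, and put $B(x,z)=C(y,z)=1$ for $x\in[\ell]$ and $y\in[n]$. The border entries of $A$ are nondecreasing and the diagram is closed upwards and leftwards, so $A$ is RR. The matrices $B$ and $C$ are TP.

Take antitone layers with the sums prescribed by $B$ and $C$. Their first marginal $A'$ has the same row and column sums as $A$. By (2) and (7),
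$$A'[p,q]=\sum_z(p+q-\mu_z)^+=m(p+q)-N+\sum_z(\mu_z-p-q)^+\le m(p+q)-N+\kappa(p,q)=A[p,q].$$
Apply Theorem 5, and delete row $0$ and column $0$ from each layer. Since $A(0,0)=0$, layer $z$ is left with total $\ell-C(0,z)=\mu_z$. ∎
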